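\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bnorm}[1]{\Big\Vert#1\Big\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\mathbb{G}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sca}{\mathrm{sc}}

\begin{document}

\title[Sharp Khintchine inequalities for central Fourier series]{Sharp Khintchine inequalities for central Fourier series on compact quantum groups}
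\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Youn proved a Khintchine inequality with operator coefficients for central Fourier series on compact quantum groups, for $p=2^k$ and under a summability condition on the ratios of classical to quantum dimensions. We prove a two-sided inequality for all $1\leq p<\infty$ under a weaker condition, whose exponent is optimal for every $p\neq 2$. We find the best constant for $p=4$ on every compact quantum group, for all even $p$ on $G_q$, $O_F^+$ and $\g_{aut}(B,\psi)$, and for all $p\geq 2$ on $SU_q(2)$. On every non-Kac free unitary quantum group $U_F^+$, we prove the scalar inequality for all $p$, and we determine exactly the $p>2$ for which it holds with operator coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A Khintchine inequality compares the $L^p$-norm of a series with a square function of its coefficients. For Rademacher series with matrix coefficients it is due to Lust-Piquard and Pisier, see \cite{LuPi91}. In harmonic analysis the independent variables are replaced by a {\it lacunary set} of characters \cite{Ru60,Har99}. On a compact connected semisimple Lie group, no infinite set of characters satisfies such an inequality for $p\geq 3$ \cite{GST82}. On $SU_q(2)$, however, Wang found one for $p=4$ \cite{Wa17}.

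Youn \cite{Yo24} then discovered that many non-Kac compact quantum groups $\g$ require no lacunarity at all. Consider a central polynomial and its square function,
\begin{equation}\label{eq-f}
f=\sum_{\alpha\in\Irr(\g)}x_\alpha\otimes\chi_\alpha\in M_n\otimes\Pol(\g),\qquad a=\Big(\sum_{\alpha}x_\alpha^*x_\alpha\Big)^{\frac12},
\end{equation}
and let $n_\alpha$ and $d_\alpha$ be the classical and quantum dimensions of $\alpha$. By \cite[Theorem 3.2]{Yo24}, for $p=2^k$ we have
\begin{equation}\label{eq-youn}
\norm{f}_{L^p(\g;S^p_n)}\leq K_p\norm{a}_{S^p_n},\qquad K_p^2=\sum_{\alpha}\norm{\chi_\alpha}_\infty^{2-\frac4p}\Big(\frac{n_\alpha}{d_\alpha}\Big)^{\frac2p}.
\end{equation}
It is also shown there that $K_p<\infty$ for the Drinfeld-Jimbo deformations $G_q$, and for the non-Kac free orthogonal quantum groups $O_F^+$ and quantum automorphism groups $\g_{aut}(B,\psi)$. We know of no later improvement of \eqref{eq-youn}. A related condition, $\sum_\alpha(n_\alpha/d_\alpha)^{1/2}<\infty$, was used earlier by Krajczok and Wasilewski \cite{KW21} to study the algebra of class functions.

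The aim of this paper is to find the optimal form of \eqref{eq-youn}. Put
\begin{equation}
s_p=1\quad(1\leq p\leq4),\qquad s_p=\frac{2}{p-2}\quad(4\leq p<\infty).
\end{equation}
In Section 3 we prove that, for every $\g$ and every $1\leq p<\infty$, the ratio $\norm{f}_{L^p(\g;S^p_n)}/\norm{a}_{S^p_n}$ lies between $1$ and
\begin{equation}\label{eq-new}
\bnorm{\sum_{\alpha}\Big(\frac{n_\alpha}{d_\alpha}\Big)^{s_p}\chi_\alpha\otimes\chi_\alpha}_\infty^{\frac12-\frac1p}
\end{equation}
(Theorem \ref{thm-main}). For $p=4$ this is the best constant on every compact quantum group. For $p\geq4$, the square of \eqref{eq-new} is at most the $\ell^{p/(p-2)}$-norm of the sequence whose $\ell^1$-norm is $K_p^2$.

Section 4 treats four classes of examples.

(1) For every $p\neq2$, the exponent $s_p$ cannot be increased, even for scalar coefficients on coamenable quantum groups (Theorem \ref{thm-optimal}).

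(2) If the fusion rules are amenable, as for $G_q$, $O_F^+$ and $\g_{aut}(B,\psi)$, we compute the best constant for all even $p$ (Theorem \ref{thm-even}). A coamenable $\g$ satisfies the inequality for all $p$ if and only if $\sum_\alpha n_\alpha^2d_\alpha^{-s}<\infty$ for all $s>0$ (Corollary \ref{cor-coamenable}).

(3) On $SU_q(2)$, the best constant is an explicit infinite product for all real $p\geq2$ (Theorem \ref{thm-suq}).

(4) On $U_F^+$ we have $K_p=\infty$ for large $p$. Nevertheless, in the non-Kac case the scalar inequality holds for all $p$. For $p>2$, it holds with operator coefficients if and only if
\begin{equation}\label{eq-criterion}
\sum_{\alpha}\bigg(\frac{\tr(Q_\alpha^{1-4/p})}{\tr(Q_\alpha)}\bigg)^{\frac{p}{p-2}}<\infty,
\end{equation}
where $Q_\alpha$ is the modular matrix of $\alpha$ (Theorem \ref{thm-unitary}).

For an arbitrary $\g$ and a fixed $p\neq2,4$, we do not obtain a condition that is both necessary and sufficient.

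\section{Preliminaries}

\subsection{Compact quantum groups and Schur's orthogonality}

We follow the conventions of \cite{Yo24}, and refer to \cite{NT13,Te81} for background. Let $h$ be the Haar state, $\sigma$ its modular group, and $D$ its density in the Haagerup $L^1$-space. We write $\tr$ for the matrix trace, $\Tr$ for Haagerup's trace, and $\norm{\cdot}_p$ for Schatten and Haagerup norms. Identity tensor factors are often omitted.

For $\alpha\in\Irr(\g)$, let $u^\alpha$ be a representative on $H_\alpha$. Its modular matrix $Q_\alpha$ satisfies $d_\alpha=\tr(Q_\alpha)=\tr(Q_\alpha^{-1})$. Let $\Pol_\alpha$ be the space of the elements
\[u^\alpha[A]=(\tr\otimes\mathrm{id})((A\otimes1)u^\alpha),\qquad A\in B(H_\alpha),\]
so that $\chi_\alpha=u^\alpha[1]$. For $x=u^\alpha[A]$ we have $\sigma_{-it}(x)=u^\alpha[Q_\alpha^tAQ_\alpha^t]$, and $D^tx=\sigma_{-it}(x)D^t$ for $t\geq0$. Schur's orthogonality relations read
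\begin{equation}\label{eq-schur}
\Vert xD^{\frac12}\Vert_2^2=d_\alpha^{-1}\Vert AQ_\alpha^{-\frac12}\Vert_2^2,\qquad \Vert D^{\frac12}x\Vert_2^2=d_\alpha^{-1}\Vert Q_\alpha^{\frac12}A\Vert_2^2 .
\end{equation}
In particular,
\begin{equation}\label{eq-sym}
\Vert D^{\frac14}xD^{\frac14}\Vert_2^2=d_\alpha^{-1}\norm{A}_2^2\qquad\text{if }AQ_\alpha=Q_\alpha A.
\end{equation}
The spaces $\Pol_\alpha$ are mutually orthogonal for each of these three norms. Put
\[m_t(\alpha)=\tr(Q_\alpha^t)/d_\alpha .\]
Then $m_0(\alpha)=n_\alpha/d_\alpha$ and $m_t(\overline\alpha)=m_{-t}(\alpha)$. As in \cite[Section 2]{KW21}, the above relations give
\begin{equation}\label{eq-twopoint}
\Tr(\chi_\beta^*D^t\chi_\alpha D^{1-t})=\delta_{\alpha,\beta}\,m_{2t-1}(\alpha),\qquad 0\leq t\leq1.
\end{equation}
For $0<q<1$ we write $[k]=(q^{-k}-q^k)/(q^{-1}-q)$.

\subsection{Noncommutative $L^p$-spaces and interpolation}

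The norm of $L^p(\g;S^p_n)$ is $\norm{f}_{L^p}=\Vert fD^{1/p}\Vert_p$. For an invertible density matrix $\rho\in M_n$, put $E=\rho\otimes D$ and
\[\norm{g}_{r,\rho}=\Vert E^{\frac1{2r}}gE^{\frac1{2r}}\Vert_r,\qquad g\in M_n\otimes L^\infty(\g),\quad 1\leq r\leq\infty.\]
By Kosaki's theorem \cite{Kos84}, these norms form a complex interpolation scale, and so do the norms $\Vert gE^{1/r}\Vert_r$. We use two consequences.
\begin{itemize}
\item[(I1)] The function $t\mapsto\norm{gE^t}_{1/t}$ is log-convex on $[0,1]$.
\item[(I2)] Let $G$ be an entire function, bounded on vertical strips, with values in a finite dimensional subspace of $M_n\otimes L^\infty(\g)$. Then $t\mapsto\sup_{\re\zeta=t}\norm{G(\zeta)}_{1/t,\rho}$ is log-convex on $[0,1]$.
\end{itemize}

\subsection{Fusion operators}

Let $N_\alpha$ be the operator on $\ell^2=\ell^2(\Irr(\g))$ whose $(\beta,\gamma)$-entry is the multiplicity of $\beta$ in $\alpha\otimes\gamma$. The characters are orthonormal and $h$ is faithful on $L^\infty(\g)$. Hence $\chi_\alpha\mapsto N_\alpha$ extends to a faithful representation of the $C^*$-algebra generated by the characters in $L^\infty(\g)$. For $w:\Irr(\g)\to[0,\infty)$ define
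\[\norm{w}_{\op}=\sup_{\Lambda\text{ finite}}\bnorm{\sum_{\alpha\in\Lambda}w_\alpha N_\alpha\otimes N_\alpha},\qquad \norm{w}_{\sca}=\sup_{\norm{\xi}=\norm{\xi'}=1}\sum_\alpha w_\alpha|\la N_\alpha\xi,\xi'\ra|^2 .\]
The norm in \eqref{eq-new} is to be read as $\Vert m_0^{s_p}\Vert_{\op}$. Testing on $\xi\otimes\overline\xi$ and $\xi'\otimes\overline{\xi'}$, we see that
\begin{equation}\label{eq-compare}
\norm{w}_{\sca}\leq\norm{w}_{\op}\leq\sum_\alpha w_\alpha\norm{\chi_\alpha}_\infty^2 .
\end{equation}

\section{A sharp Khintchine inequality for central Fourier series}

For $p\geq2$, let $C_p^{\op}\in[1,\infty]$ be the least constant $C$ such that $\norm{f}_{L^p}\leq C\norm{a}_p$ for all $n$ and all $f$ as in \eqref{eq-f}. Let $C_p^{\sca}$ be the least constant for $n=1$. For $p>2$ we always write
\[r=\frac p2,\qquad r'=\frac{p}{p-2},\qquad\theta=1-\frac4p .\]

We start from an identity in the proof of \cite[Theorem 3.2]{Yo24}. Let $T_f=\sum_\gamma x_\gamma\otimes\delta_{\overline\gamma}:\mathbb C^n\to\mathbb C^n\otimes\ell^2$, so that $|T_f|=a$. By Frobenius reciprocity, any two central polynomials satisfy
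\begin{equation}\label{eq-product}
f_1^*f_2=\sum_\alpha T_{f_1}^*N_\alpha T_{f_2}\otimes\chi_\alpha .
\end{equation}
When estimating $\norm{f}_{L^p}$, we may perturb the constant coefficient and rescale. So we assume that $a$ is invertible and $\norm{a}_p=1$. Then $V=T_fa^{-1}$ is an isometry and $\rho=a^p$ is a density matrix. Put
\begin{equation}\label{eq-g}
z_\alpha=V^*N_\alpha V,\qquad g=a^{-1}f^*fa^{-1}=\sum_\alpha z_\alpha\otimes\chi_\alpha .
\end{equation}
Only finitely many $z_\alpha$ are non-zero, and $\norm{f}_{L^p}^2=\norm{g}_{r,\rho}$ for $p>2$. In \cite{Yo24} the terms of this sum are estimated one at a time. The next lemma lets us treat them together.

\begin{lemma}\label{lem-main}
Let $c:\Irr(\g)\to\mathbb C$ and $w=|c|$. Then
\[\bnorm{\sum_\alpha c_\alpha z_\alpha\otimes\chi_\alpha}_\infty\leq\norm{w}_{\op},\qquad\sum_\alpha w_\alpha\Vert\rho^{\frac14}z_\alpha\rho^{\frac14}\Vert_2^2\leq\norm{w}_{\op}.\]
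If $n=1$, both bounds hold with $\norm{w}_{\sca}$.
\end{lemma}

\begin{proof}
We may assume that $c$ has finite support. The first operator is identified with a compression of $1\otimes\sum c_\alpha N_\alpha\otimes N_\alpha$. The $N_\alpha$ have non-negative entries, so replacing $c$ by $w$ can only increase the norm of the latter.

The second sum equals $\sum w_\alpha\tr(\rho^{1/2}z_\alpha\rho^{1/2}z_\alpha^*)$. This is the value of $\sum w_\alpha z_\alpha\otimes\overline{z_\alpha}$ in the vector state of $\rho^{1/2}\in S^2_n\cong\mathbb C^n\otimes\mathbb C^n$. Since $N_\alpha$ is real, that operator is a compression of an amplification of $\sum w_\alpha N_\alpha\otimes N_\alpha$.

If $n=1$, then $z_\alpha=\la N_\alpha\xi,\xi\ra$ for a unit vector $\xi$. The second bound holds by definition. The first follows by applying the Cauchy-Schwarz inequality to $\sum c_\alpha z_\alpha\la N_\alpha\xi_1,\xi_2\ra$.
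\end{proof}

\begin{theorem}\label{thm-main}
Let $\g$ be a compact quantum group, let $1\leq p<\infty$, and put $B_p=\Vert m_0^{s_p}\Vert_{\op}^{|\frac12-\frac1p|}$. For every central polynomial $f$ as in \eqref{eq-f},
\begin{align*}
\norm{a}_{S^p_n}\leq\norm{f}_{L^p(\g;S^p_n)}&\leq B_p\norm{a}_{S^p_n}&&\text{if }p\geq2,\\
B_p^{-1}\norm{a}_{S^p_n}\leq\norm{f}_{L^p(\g;S^p_n)}&\leq\norm{a}_{S^p_n}&&\text{if }p\leq2.
\end{align*}
For $n=1$, the same holds with $\norm{\cdot}_{\sca}$ in place of $\norm{\cdot}_{\op}$. Moreover,
\begin{equation}\label{eq-four}
C_4^{\op}=\norm{m_0}_{\op}^{1/4},\qquad C_4^{\sca}=\norm{m_0}_{\sca}^{1/4}.
\end{equation}
\end{theorem}

\begin{proof}
{\it Step 1: the upper bound for $p\geq4$.} Let $s=s_p=\frac1{r-1}$, $\Theta=\norm{m_0^s}_{\op}$ and
\[G(\zeta)=\sum_\alpha m_0(\alpha)^{s(1-r\zeta)}z_\alpha\otimes\chi_\alpha .\]
Then $G(1/r)=g$. If $\re\zeta=0$, Lemma \ref{lem-main} gives $\norm{G(\zeta)}_\infty\leq\Theta$. If $\re\zeta=\frac12$, then \eqref{eq-sym} and Lemma \ref{lem-main} give
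\[\norm{G(\zeta)}_{2,\rho}^2=\sum_\alpha m_0(\alpha)^{s(2-r)+1}\Vert\rho^{\frac14}z_\alpha\rho^{\frac14}\Vert_2^2\leq\Theta,\]
because $s(2-r)+1=s$. By (I2),
\[\norm{f}_{L^p}^2=\norm{g}_{r,\rho}\leq\Theta^{1-\frac2r}\,\Theta^{\frac1r}=B_p^2 .\]

{\it Step 2: the other bounds.} Let $1\leq p<\infty$ and $\varphi(t)=\Vert fa^{-1}E^t\Vert_{1/t}$, so that $\varphi(1/p)=\norm{f}_{L^p}$. The number $\varphi(t)$ is the $L^{1/t}$-norm of the central polynomial $fa^{pt-1}$, whose square function $\rho^t$ has norm one in $S_n^{1/t}$. Hence $\varphi(\frac12)=1$ by orthogonality, and $\varphi(\frac14)\leq B_4$ by Step 1.

By H\"older's inequality $\varphi$ is non-increasing, which gives the two bounds with constant $1$. By (I1), we have $\varphi(t)\leq B_4^{2-4t}$ on $[\frac14,\frac12]$ and $\varphi(t)\geq B_4^{2-4t}$ on $[\frac12,1]$. At $t=1/p$ these are the remaining bounds. For $n=1$, both steps work with $\norm{\cdot}_{\sca}$.

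{\it Step 3: equality for $p=4$.} By \eqref{eq-sym}, \eqref{eq-product} and H\"older's inequality,
\[\sum_\alpha m_0(\alpha)\norm{T_{f_1}^*N_\alpha T_{f_2}}_2^2=\Vert D^{\frac14}f_1^*f_2D^{\frac14}\Vert_2^2\leq\norm{f_1}_{L^4}^2\norm{f_2}_{L^4}^2 .\]
For $n=1$ this gives $\norm{m_0}_{\sca}\leq(C_4^{\sca})^4$.

Next let $Y_1,Y_2$ be positive operators on $\ell^2$ supported on a set of $n$ coordinates. Identify the span of these coordinates with $\mathbb C^n$, and define $f_i$ by $T_{f_i}\xi=e_1\otimes Y_i^{1/2}\xi$. We obtain
\begin{equation}\label{eq-Y}
\sum_\alpha m_0(\alpha)\tr(Y_1N_\alpha Y_2N_\alpha^*)\leq(C_4^{\op})^4\norm{Y_1}_2\norm{Y_2}_2 .
\end{equation}
For finite $\Lambda$, the operator $\sum_{\Lambda}m_0(\alpha)N_\alpha\otimes N_\alpha$ acts on $S^2(\ell^2)$ as the positive map $\Psi(Y)=\sum_\Lambda m_0(\alpha)N_\alpha YN_\alpha^*$. Its norm can be computed on self-adjoint elements, and for these $\tr(Y_1\Psi(Y_2))\leq\tr(|Y_1|\Psi(|Y_2|))$. So \eqref{eq-Y} and density give $\norm{\Psi}\leq(C_4^{\op})^4$.
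\end{proof}

\begin{remark}
For $p\geq4$, \eqref{eq-compare} gives
\[B_p\leq\Big(\sum_\alpha\norm{\chi_\alpha}_\infty^2\Big(\frac{n_\alpha}{d_\alpha}\Big)^{\frac2{p-2}}\Big)^{\frac12-\frac1p}\leq K_p .\]
On $\prod_{j\geq2}SU_{q_j}(2)$ with $q_j=j^{-p/2}$, the middle term is finite and $K_p=\infty$.
\end{remark}

We also need two lower bounds for the best constants.

\begin{proposition}\label{prop-lower}
Let $\g$ be a compact quantum group.
\begin{enumerate}
\item If $p>2$, then $\norm{m_\theta}_{\ell^{r'}}\leq(C_p^{\op})^2$. Thus \eqref{eq-criterion} is necessary for $C_p^{\op}<\infty$.
\item If $p\geq4$ and $\xi\in\ell^2$ is a finitely supported unit vector, then
\[\sum_\alpha m_\theta(\alpha)|\la N_\alpha\xi,\xi\ra|^2\leq(C_4^{\sca}C_p^{\sca})^2 .\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take distinct $\alpha_1,\dots,\alpha_n$ and $f=\sum_jw_j^{1/2}e_{1j}\otimes\chi_{\alpha_j}$ with $w_j\geq0$. Then $\norm{a}_p^2=\norm{w}_{\ell^r}$. Pairing with $D^{1/r'}$ and using \eqref{eq-twopoint}, we get
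\[\norm{f}_{L^p}^2=\bnorm{\sum_jw_j\chi_{\alpha_j}D^{\frac1r}\chi_{\alpha_j}^*}_r\geq\sum_jw_jm_\theta(\alpha_j).\]
Now take the supremum over $w$.

(2) Let $f$ be the scalar polynomial with $T_f=\xi$. By \eqref{eq-product} and \eqref{eq-twopoint}, the sum equals
\[\Tr(f^*fD^{\frac1{r'}}f^*fD^{\frac1r})=\Tr\big((fD^{\frac1{r'}}f^*)(fD^{\frac1r}f^*)\big)\leq\norm{f}_{L^{2r'}}^2\norm{f}_{L^p}^2 ,\]
and $2r'\leq4$.
\end{proof}

\section{Main examples}

\subsection{Crossed products and optimality of the exponent}

\begin{theorem}\label{thm-optimal}
Let $1\leq p<\infty$ and $p\neq2$. There is a coamenable compact quantum group $\g$ such that
\begin{equation}\label{eq-Z}
\sum_{\alpha\in\Irr(\g)}n_\alpha^b\Big(\frac{n_\alpha}{d_\alpha}\Big)^s<\infty\qquad\text{for all }b\geq0\text{ and }s>s_p,
\end{equation}
but the $L^p$-norm and the $L^2$-norm are not equivalent on scalar central polynomials.
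\end{theorem}

\begin{proof}
Let $N\geq2$ and $0<q<1$. Consider the crossed product $C(SU_q(2))^{\otimes\z_N}\rtimes\z_N$ by the cyclic shift, with group-like unitaries $\lambda_l$, $l\in\z_N$. By \cite{Wa95} it defines a compact quantum group, with Haar state $h(y\lambda_l)=\delta_{l,0}h(y)$ and irreducible representations $u^{\mathbf k}\lambda_l$, $\mathbf k\in\mathbb N_0^{\z_N}$. Their classical and quantum dimensions are $\prod_i(k_i+1)$ and $\prod_i[k_i+1]$. This quantum group is coamenable, since the Haar state is faithful on the crossed product and the counit is bounded.

The fusion rules are graded by the group $\z_2^{\z_N}\rtimes\z_N$, with $u^{\mathbf k}\lambda_l$ in degree $(\mathbf k\bmod2,l)$. The elements $(\delta_0+\delta_l,l)$ form a subgroup. So the representations of these degrees define a coamenable quotient quantum group $\g_{N,q}$. Its von Neumann algebra is $\sigma$-invariant, so its $L^p$-norms may be computed in the crossed product.

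Fix $b\geq 0$ and $s>0$. Let $\Sigma_0$ and $\Sigma_1$ be the sums of $(k+1)^{b+s}[k+1]^{-s}$ over even $k\geq2$ and over odd $k$, respectively. For $q$ bounded away from $1$ we have $\Sigma_0=O(q^{2s})$ and $\Sigma_1=O(q^s)$. Hence the sum \eqref{eq-Z} for $\g_{N,q}$ equals
\begin{equation}\label{eq-Zbound}
(1+\Sigma_0)^N+(N-1)\Sigma_1^2(1+\Sigma_0)^{N-2}\leq\exp(CNq^{2s}),
\end{equation}
with $C$ independent of $N$ and $q$.

Let $x=x^*$ be the fundamental character of the $0$-th copy of $SU_q(2)$, and let $e=\frac1N\sum_l\lambda_l$. The projection $e$ commutes with $D$, and $h(e)=\frac1N$. Each $x\lambda_lx$ is the character of a representation of degree $(\delta_0+\delta_l,l)$. Therefore $f=(xex)^{1/2}$ is a norm limit of central polynomials on $\g_{N,q}$. It satisfies $\norm{f}_{L^p}=\Vert exD^{1/p}\Vert_p$ and $\norm{f}_{L^2}^2=\frac1N$.

Put $t=\frac12-\frac1p$, $\theta=4t-1$ and $y=e\sigma_{-it}(x)D^{1/2}$. In all cases $1-|\theta|=4ts_p$, so \eqref{eq-schur} gives
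\[N\norm{y}_2^2=\frac{q^\theta+q^{-\theta}}{q+q^{-1}}=q^{4ts_p}\,\frac{1+q^{2|\theta|}}{1+q^2}.\]
If $p>2$, then $|\theta|<1$ and $y=eD^t\cdot exD^{1/p}$. If $p<2$, then $|\theta|>1$ and $exD^{1/p}=eD^{-t}\cdot y$. Since $\Vert eD^{|t|}\Vert_{1/|t|}=N^{-|t|}$, H\"older's inequality yields
\begin{equation}\label{eq-ratio}
\frac{\norm{f}_{L^p}}{\norm{f}_{L^2}}\geq(Nq^{2s_p})^t\quad(p>2),\qquad\frac{\norm{f}_{L^p}}{\norm{f}_{L^2}}\leq(Nq^{2s_p})^t\quad(p<2).
\end{equation}

Finally, take $\g=\prod_{j\geq1}\g_{N_j,q_j}$ with $q_j^{2s_p}=2^{-j}$ and $N_j=j2^j$. For $s>s_p$ we have $\sum_jN_jq_j^{2s}<\infty$, so \eqref{eq-Z} follows from \eqref{eq-Zbound}. On the other hand $N_jq_j^{2s_p}=j$, so the ratios in \eqref{eq-ratio} tend to $\infty$ if $p>2$, and to $0$ if $p<2$.
\end{proof}

\subsection{Quantum groups with amenable fusion rules}

We call the fusion rules {\it amenable} if there is a net of finitely supported unit vectors $\xi_i\geq0$ in $\ell^2$ with $\la N_\alpha\xi_i,\xi_i\ra\to\norm{N_\alpha}$ for all $\alpha$.

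This holds, with $\norm{N_\alpha}=n_\alpha$, when $\g$ is coamenable. Indeed, the counit then defines a pure state $N_\alpha\mapsto n_\alpha$. A pure state is a weak$*$ limit of vector states, and we may replace each vector by its modulus. Thus $G_q$ has amenable fusion rules. So do $O_F^+$, and $\g_{aut}(B,\psi)$ for a $\delta$-form with $\dim B\geq4$, since they have the fusion rules of $SU(2)$ and $SO(3)$.

For $\alpha_1,\dots,\alpha_r\in\Irr(\g)$, let $P$ be the projection onto the invariant vectors of $\alpha_1\otimes\cdots\otimes\alpha_r$, and put
\[\Gamma(\alpha_1,\dots,\alpha_r)=\tr\Big(P\,\big(1\otimes Q_{\alpha_2}^{2/r}\otimes\cdots\otimes Q_{\alpha_r}^{2(r-1)/r}\big)\Big)\geq0 .\]

\begin{theorem}\label{thm-even}
Suppose that $\g$ has amenable fusion rules, and let $p=2r\geq4$ be an even integer. Then
\[(C_p^{\op})^p=(C_p^{\sca})^p=\sum_{\alpha_1,\dots,\alpha_r}\Gamma(\alpha_1,\dots,\alpha_r)\prod_{j=1}^r\norm{\chi_{\alpha_j}}_\infty .\]
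For $p=4$, the right-hand side is $\sum_\alpha\norm{\chi_\alpha}_\infty^2n_\alpha/d_\alpha$.
\end{theorem}

\begin{proof}
Since $\sigma_{-it}(\chi_\alpha)=u^\alpha[Q_\alpha^{2t}]$, we have
\[\Tr(\chi_{\alpha_1}D^{\frac1r}\cdots\chi_{\alpha_r}D^{\frac1r})=h\big(\chi_{\alpha_1}\sigma_{-\frac ir}(\chi_{\alpha_2})\cdots\sigma_{-\frac{i(r-1)}r}(\chi_{\alpha_r})\big)=\Gamma(\alpha_1,\dots,\alpha_r).\]
The element $g$ in \eqref{eq-g} is positive, so
\[\norm{f}_{L^p}^p=\norm{g}_{r,\rho}^r=\sum_{\alpha_1,\dots,\alpha_r}\Gamma(\alpha_1,\dots,\alpha_r)\tr(z_{\alpha_1}\rho^{\frac1r}\cdots z_{\alpha_r}\rho^{\frac1r}).\]
By H\"older's inequality, the last trace has modulus at most $\prod_j\Vert\chi_{\alpha_j}\Vert_\infty$. This gives the upper bound for $C_p^{\op}$. For the scalar polynomial with $T_f=\xi_i$, the trace is $\prod_j\la N_{\alpha_j}\xi_i,\xi_i\ra\geq0$. Keeping finitely many terms and passing to the limit gives the lower bound for $C_p^{\sca}$.
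\end{proof}

Since $Q_\alpha\leq d_\alpha$, we have $m_\theta(\alpha)\geq d_\alpha^{-4/p}$. So for amenable fusion rules, Proposition \ref{prop-lower} (2) implies
\begin{equation}\label{eq-zeta}
\sum_\alpha\norm{\chi_\alpha}_\infty^2d_\alpha^{-4/p}\leq(C_4^{\sca}C_p^{\sca})^2,\qquad p\geq4 .
\end{equation}

\begin{corollary}\label{cor-coamenable}
For a coamenable $\g$, the following are equivalent.
\begin{enumerate}
\item $C_p^{\op}<\infty$ for all $2<p<\infty$.
\item $C_p^{\sca}<\infty$ for all $2<p<\infty$.
\item $\sum_\alpha n_\alpha^2d_\alpha^{-s}<\infty$ for all $s>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by \eqref{eq-zeta}. Assume (3). The case $s=1$ gives $n_\alpha/d_\alpha\leq Cd_\alpha^{-1/2}$. Hence $\sum_\alpha n_\alpha^2m_0(\alpha)^s<\infty$ for all $s>0$, and (1) follows from Theorem \ref{thm-main} and \eqref{eq-compare}.
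\end{proof}

\subsection{The quantum group $SU_q(2)$}

Write $(t;q^2)_\infty=\prod_{j\geq0}(1-tq^{2j})$.

\begin{theorem}\label{thm-suq}
For $SU_q(2)$ with $0<q<1$, and for every real $p\geq2$,
\[(C_p^{\op})^2=(C_p^{\sca})^2=(1-q^2)^{\frac2p}\,\frac{(q^{8/p};q^2)_\infty\,(q^2;q^2)_\infty^3}{(q^{4/p};q^2)_\infty^4}.\]
\end{theorem}

\begin{proof}
We use the description of the Haar state by continuous $q$-Hermite polynomials, see \cite{Koe96}. We have $L^\infty(SU_q(2))=B(\ell^2(\mathbb N_0))\overline\otimes L^\infty(\mathbb T)$, and $h$ has density $D_0\otimes1$ with $D_0=(1-q^2)\operatorname{diag}(q^{2k})$. The fundamental character is $J\otimes1$, where $J$ is the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{1-q^{2k}}$, $k\geq1$. Its spectral measure $\nu$ has support $[-2,2]$, and its orthonormal polynomials $\phi_k$ satisfy the $q$-Mehler formula
\[M_t(x):=\sum_{k\geq0}t^k\phi_k(x)^2=\frac{(t^2;q^2)_\infty}{(t;q^2)_\infty^2\,|(te^{2i\vartheta};q^2)_\infty|^2},\qquad x=2\cos\vartheta,\quad 0<t<1 .\]

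Let $t=q^{4/p}$ and $v_x=((1-q^2)^{1/p}t^{k/2}\phi_k(x))_{k\geq0}$. Then $\norm{v_x}^2=(1-q^2)^{2/p}M_t(x)$, and so $x\mapsto v_x$ is norm continuous. Regard $f$ as a matrix polynomial in $x$. Then $\norm{f}_{L^p}^2=\norm{Z}_{p/2}$, where
\[Z=D_0^{\frac1p}|f(J)|^2D_0^{\frac1p}=\int|f(x)|^2\otimes v_xv_x^*\,d\nu(x),\]
while $a^2=(1-q^2)\int|f(x)|^2M_{q^2}(x)\,d\nu(x)$. Put
\[\kappa=\max_{|x|\leq2}\frac{\norm{v_x}^2}{(1-q^2)M_{q^2}(x)}.\]
For $0<b\leq c<1$, the ratio $|1-be^{2i\vartheta}|/|1-ce^{2i\vartheta}|$ is largest at $\vartheta=0$. Since $q^2\leq t$, the maximum is attained at $x=2$, and $\kappa$ is the product in the statement.

Normalize $a$ as in Section 3 and let $Y=a^{-1}Za^{-1}$. The formulas for $Z$ and $a^2$ give $0\leq Y\leq\kappa$ and $(\mathrm{id}\otimes\tr)(Y)\leq\kappa$. So $\rho^{\zeta/2}Y\rho^{\zeta/2}$ has operator norm at most $\kappa$ for $\re\zeta=0$, and trace norm at most $\kappa$ for $\re\zeta=1$. At $\zeta=2/p$, the three lines theorem for Schatten classes gives $\norm{Z}_{p/2}\leq\kappa$.

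Conversely, choose scalar polynomials $f$ such that $|f|^2d\nu$ converges weakly to the unit mass at $2$. Then $Z\to v_2v_2^*$ in trace norm, so $\norm{f}_{L^p}^2/a^2\to\kappa$.
\end{proof}

\subsection{Free unitary quantum groups}

Let $U_F^+$ be non-Kac, with fundamental representation $u$. Define $0<q<1$ by $[2]=d_u>n_u\geq2$. In this subsection $C$ denotes constants depending only on $F$.

\begin{theorem}\label{thm-unitary}
Let $U_F^+$ be non-Kac.
\begin{enumerate}
\item All $L^p$-norms, $1\leq p<\infty$, are equivalent on scalar central polynomials.
\item For $2<p<\infty$, we have $C_p^{\op}<\infty$ if and only if \eqref{eq-criterion} holds.
\end{enumerate}
\end{theorem}

We recall the representation theory from \cite{Ba97}. The irreducible representations are indexed by the words in $u,\overline u$. The word $\overline\omega$ is obtained by reversing $\omega$ and conjugating its letters, and
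\begin{equation}\label{eq-fusion}
\beta\otimes\gamma\cong\bigoplus_{\beta=\beta'\omega,\ \gamma=\overline\omega\gamma'}\beta'\gamma' .
\end{equation}
Write $|\alpha|$ for the length of $\alpha$, and call its maximal alternating subwords {\it blocks}. The space $H_\alpha$ is the tensor product of the spaces of the blocks. The space of a block of length $\ell$ is the range of a Jones-Wenzl projection with loop parameter $[2]$, and has quantum dimension $[\ell+1]$. Thus $H_{\beta\gamma}\subseteq H_\beta\otimes H_\gamma$, with projection $P_{\beta\gamma}$, and $Q_{\beta\gamma}$ is the restriction of $Q_\beta\otimes Q_\gamma$. Also
\begin{equation}\label{eq-dim}
d_{\beta\gamma}\leq d_\beta d_\gamma\leq(1-q^2)^{-1}d_{\beta\gamma}.
\end{equation}
Operators on $H_{\beta\gamma}$ are extended by zero to $H_\beta\otimes H_\gamma$.

Let $t_\omega\in H_\omega\otimes H_{\overline\omega}$ be the invariant vector obtained by nesting the standard solutions of the conjugate equations for the letters of $\omega$, and then projecting. In suitable orthonormal bases,
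\[t_\omega=\sum_s\lambda_s^{1/2}e_s\otimes\overline e_s,\qquad Q_\omega e_s=\lambda_se_s,\qquad Q_{\overline\omega}\overline e_s=\lambda_s^{-1}\overline e_s .\]
Consider the intertwiners
\[I_\omega=(P_{\beta\omega}\otimes P_{\overline\omega\gamma})(1\otimes t_\omega\otimes1):H_\beta\otimes H_\gamma\to H_{\beta\omega}\otimes H_{\overline\omega\gamma}.\]
For $A\in B(H_{\beta\omega})$ and $B\in B(H_{\overline\omega\gamma})$ we have
\begin{equation}\label{eq-slice}
I_\omega^*(A\otimes B)I_\omega=\sum_{s,t}(\lambda_s\lambda_t)^{\frac12}A_{st}\otimes B_{st},
\end{equation}
where $A_{st}=(1\otimes e_s^*)A(1\otimes e_t)$ and $B_{st}=(\overline e_s^*\otimes1)B(\overline e_t\otimes1)$.

The next lemma rests on known Temperley-Lieb computations, compare \cite{KL94,FP18,Ve07}. We include a proof of the form that we need.

\begin{lemma}\label{lem-TL}
\begin{enumerate}
\item For $\xi\in H_{\beta\gamma}$ we have $\norm{I_\omega\xi}^2\geq C^{-1}d_\omega\norm{\xi}^2$.
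\item Let $\ell$ be the length of the last block of $\beta$, and $\ell'$ that of the first block of $\gamma$. Then
\[P_{\beta\gamma}=\sum_\omega c_{|\omega|}(\ell,\ell')I_\omega I_\omega^*,\qquad c_i(\ell,\ell')=\frac{(-1)^i}{[i]!}\prod_{s=0}^{i-1}\frac{[\ell-s][\ell'-s]}{[\ell+\ell'-s]},\]
where $\omega$ runs over the alternating words, possibly empty, with $\beta=\beta'\omega$ and $\gamma=\overline\omega\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\beta\gamma$ is alternating, with $|\beta|=\ell$ and $|\gamma|=\ell'$. On $H_\beta\otimes H_\gamma$ put $S=([\ell+1][\ell'+1])^{1/2}I_x$, where $x$ is a letter such that $\beta x\overline x\gamma$ is alternating. In the same way, $S$ acts on the spaces obtained by inserting or deleting middle pairs, and $S^*=0$ when $\ell\ell'=0$. Wenzl's recursion \cite{We87}, applied to both projections in $I_x$, gives
\[I_x^*I_x=[2]-\frac{[\ell]}{[\ell+1]}-\frac{[\ell']}{[\ell'+1]}+\frac{[\ell][\ell']}{[\ell+1][\ell'+1]}I_{\overline x}I_{\overline x}^* .\]
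This says that $S^*S=[\ell+\ell'+2]+SS^*$. By induction,
\begin{equation}\label{eq-comm}
S^*S^i=S^iS^*+[i][\ell+\ell'+i+1]S^{i-1}\quad\text{on }H_\beta\otimes H_\gamma .
\end{equation}
Moreover, $\ker S^*=H_{\beta\gamma}$.

(1) If $\beta\omega\overline\omega\gamma$ is alternating and $|\omega|=i$, then \eqref{eq-comm} gives
\[\frac{\norm{I_\omega\xi}^2}{\norm{\xi}^2}=\prod_{s=1}^i\frac{[s][\ell+\ell'+s+1]}{[\ell+s][\ell'+s]}\geq q^{-i}\prod_{s\geq1}(1-q^{2s})\geq C^{-1}[i+1].\]
If only $\omega$ is alternating, then $I_\omega$ acts trivially outside the last block of $\beta\omega$ and the first block of $\overline\omega\gamma$, so the same estimate applies. In general, write $\omega=\omega_1\omega_2$ with $\omega_1$ the first block. Then $I_\omega=(1\otimes t_{\omega_2}\otimes1)I_{\omega_1}$ and $d_\omega=d_{\omega_1}\norm{t_{\omega_2}}^2$, which proves (1).

(2) If $\beta$ or $\gamma$ is empty, or if they meet in equal letters, both sides are the identity. Otherwise only the two adjacent blocks matter, so we may assume that $\beta\gamma$ is alternating. The right-hand side is then
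\[X=\sum_{i=0}^{\min(\ell,\ell')}(-1)^i\frac{[\ell+\ell'-i]!}{[i]!\,[\ell+\ell']!}S^i(S^*)^i .\]
By \eqref{eq-comm}, $S^*S^i(S^*)^i=S^i(S^*)^{i+1}+[i][\ell+\ell'-i+1]S^{i-1}(S^*)^i$, so $S^*X$ telescopes to $0$. Also $X$ is self-adjoint and is the identity on $\ker S^*$. Hence $X=P_{\beta\gamma}$.
\end{proof}

Define $L_\beta\delta_\nu=\delta_{\beta\nu}$ on $\ell^2$. For words $\beta$ of a fixed length, these are isometries with orthogonal ranges. By \eqref{eq-fusion},
\begin{equation}\label{eq-fock}
N_\alpha=\sum_{\alpha=\beta\overline\gamma}L_\beta L_\gamma^*,\qquad\text{and hence}\qquad\bnorm{\sum_{|\alpha|=k}c_\alpha N_\alpha}\leq(k+1)\norm{c}_{\ell^2},
\end{equation}
as in Haagerup's inequality \cite{Ha79}.

Let $x_\alpha\in B(K)\otimes\Pol_\alpha$ for a Hilbert space $K$. View $x_\alpha$ as an operator matrix for the decomposition $L^2(\g)=\bigoplus_\nu\Pol_\nu$, and let $b(x_\alpha)\leq\norm{x_\alpha}_\infty$ be the supremum of the norms of its entries. The $(\mu,\nu)$-entry vanishes unless $\mu\subseteq\alpha\otimes\nu$. Therefore
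\begin{equation}\label{eq-block}
\bnorm{\sum_{|\alpha|=k}x_\alpha}_\infty\leq\bnorm{\sum_{|\alpha|=k}b(x_\alpha)N_\alpha}\leq(k+1)\Big(\sum_{|\alpha|=k}b(x_\alpha)^2\Big)^{\frac12}.
\end{equation}
For $w\geq0$ supported on the words of length $k$, \eqref{eq-fock} and \eqref{eq-block} give
\begin{equation}\label{eq-sphere}
\norm{w}_{\sca}\leq(k+1)^2\norm{w}_{\ell^\infty},\qquad\norm{w}_{\op}\leq(k+1)^2\norm{w}_{\ell^2}.
\end{equation}

We need two endpoint estimates. The first is a weighted version of Vergnioux's proof of rapid decay \cite{Ve07}. See \cite{BVY21,Yo21} for other non-Kac versions on $O_F^+$. Put
\[R_\alpha=\sum_{\alpha=\beta\omega}P_\alpha(Q_\beta^{-\frac12}\otimes Q_\omega^{\frac12})P_\alpha .\]
This is a positive invertible operator on $H_\alpha$ that commutes with $Q_\alpha$.

\begin{lemma}\label{lem-infty}
If $A\in B(H_\alpha)$ commutes with $Q_\alpha$, then $b(u^\alpha[A])^2\leq Cd_\alpha^{-1}\tr(A^*R_\alpha AR_\alpha)$.
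\end{lemma}

\begin{proof}
Let $\alpha=\beta\omega$, $\nu=\overline\omega\gamma$ and $\mu=\beta\gamma$. By Lemma \ref{lem-TL} (1), the isometric embedding of $H_\mu$ into $H_\alpha\otimes H_\nu$ is $\kappa I_\omega|_{H_\mu}$ with $\kappa^2\leq C/d_\omega$. The $\mu$-component of $u^\alpha[A]u^\nu[B]$ is $u^\mu[X]$, where $X=\kappa^2P_\mu I_\omega^*(A\otimes B)I_\omega P_\mu$. By \eqref{eq-slice} and the Cauchy-Schwarz inequality,
\begin{align*}
\Vert XQ_\mu^{-\frac12}\Vert_2&\leq\kappa^2\Big(\sum_{s,t}\lambda_s\Vert A_{st}Q_\beta^{-\frac12}\Vert_2^2\Big)^{\frac12}\Big(\sum_{s,t}\lambda_t\Vert B_{st}Q_\gamma^{-\frac12}\Vert_2^2\Big)^{\frac12}\\
&=\kappa^2\,\Vert(1\otimes Q_\omega^{\frac12})A(Q_\beta^{-\frac12}\otimes1)\Vert_2\,\Vert BQ_\nu^{-\frac12}\Vert_2 .
\end{align*}
Let $W=Q_\beta^{-1/2}\otimes Q_\omega^{1/2}$. Since $A$ commutes with $Q_\beta\otimes Q_\omega$, the square of the norm involving $A$ equals $\tr(A^*WAW)$, which is at most $\tr(A^*R_\alpha AR_\alpha)$. The lemma now follows from \eqref{eq-schur}, because $\kappa^4d_\nu/d_\mu\leq C/d_\alpha$ by \eqref{eq-dim}.
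\end{proof}

Let $\Pi_k$ be the projection of $\Pol(\g)$ onto $\Pol_{(k)}=\bigoplus_{|\alpha|=k}\Pol_\alpha$.

\begin{lemma}\label{lem-one}
Let $x$ and $y$ be matrices of compatible sizes with entries in $\Pol_{(j)}$ and $\Pol_{(j')}$, respectively. Then
\[\Vert D^{\frac12}\Pi_{j+j'}(xy)D^{\frac12}\Vert_1\leq C\Vert D^{\frac12}x\Vert_2\Vert yD^{\frac12}\Vert_2 .\]
\end{lemma}

\begin{proof}
For $|\beta|=j$ and $|\gamma|=j'$, Lemma \ref{lem-TL} (2) and \eqref{eq-slice} give
\begin{equation}\label{eq-wick}
\Pi_{j+j'}(u^\beta[A]u^\gamma[B])=\sum_\omega c_{|\omega|}(\ell,\ell')\sum_{s,t}(\lambda_s\lambda_t)^{\frac12}u^{\beta'}[A_{st}]\,u^{\gamma'}[B_{st}].
\end{equation}
Fix $\omega,s,t$. Consider the map on $\Pol_{(j)}$ that sends $u^\beta[A]$ to $u^{\beta'}[A_{st}]$ if $\beta=\beta'\omega$, and to $0$ otherwise. Since $\lambda_s^{-1}\leq d_\omega$ and $d_\beta\leq d_{\beta'}d_\omega$, \eqref{eq-schur} shows that it has norm at most $d_\omega$ for the Hilbert norm $\Vert D^{1/2}\cdot\Vert_2$. Likewise, $u^\gamma[B]\mapsto u^{\gamma'}[B_{st}]$ has norm at most $d_\omega$ for $\Vert\cdot D^{1/2}\Vert_2$.

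Next we separate the variables $\ell$ and $\ell'$. For integers $\ell,\ell'>l\geq 0$,
\[\frac{[\ell-l][\ell'-l]}{[\ell+\ell'-l]}=\frac{q^{l+1}}{1-q^2}(1-q^{2(\ell-l)})(1-q^{2(\ell'-l)})\sum_{e\geq0}q^{2e(\ell-l)}q^{2e\ell'} .\]
So for $\ell,\ell'\geq i$ we can write $c_i(\ell,\ell')=\sum_e\phi_e(\ell)\psi_e(\ell')$, with
\[\sum_e\norm{\phi_e}_\infty\norm{\psi_e}_\infty\leq q^{i(i+1)/2}(1-q^2)^{-2i}.\]
The factors $\phi_e(\ell)$ and $\psi_e(\ell')$ act as scalars on the orthogonal summands $\Pol_\beta$ and $\Pol_\gamma$. Thus \eqref{eq-wick} writes $\Pi_{j+j'}(xy)$ as a sum of products, each of an image of $x$ and an image of $y$ under the maps just described. We apply H\"older's inequality to each product.

There are at most two alternating words of length $i$. They satisfy $d_\omega=[i+1]$ and $\sum_{s,t}(\lambda_s\lambda_t)^{1/2}\leq d_\omega^2$. So the lemma holds with
\[C=2\sum_{i\geq0}[i+1]^4\,q^{i(i+1)/2}(1-q^2)^{-2i}<\infty.\qedhere\]
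\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unitary}]
(1) A block of length $\ell$ has classical dimension $f_\ell(n_u)$ and quantum dimension $f_\ell(d_u)$, where $f_\ell$ is the monic Chebyshev polynomial of the second kind. Its roots lie symmetrically in $(-2,2)$, so $f_\ell(t)/t^\ell$ is non-decreasing for $t\geq2$. Hence $m_0(\alpha)\leq(n_u/d_u)^{|\alpha|}$. By \eqref{eq-sphere},
\[\norm{m_0^s}_{\sca}\leq\sum_{k\geq0}(k+1)^2(n_u/d_u)^{sk}<\infty\]
for all $s>0$, and Theorem \ref{thm-main} applies.

(2) Necessity is Proposition \ref{prop-lower} (1). Assume \eqref{eq-criterion}, and put
\[\eta_k=\Big(\sum_{|\alpha|=k}m_\theta(\alpha)^{r'}\Big)^{\frac1{r'}}=\Big(\sum_{|\alpha|=k}m_{-\theta}(\alpha)^{r'}\Big)^{\frac1{r'}} .\]
By \eqref{eq-dim} we have $m_\theta(\beta\gamma)\leq Cm_\theta(\beta)m_\theta(\gamma)$, so $\eta_{j+j'}\leq C\eta_j\eta_{j'}$. Since $\eta_k\to0$, it follows that $\eta_k$ decays exponentially.

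With the notation \eqref{eq-g}, let $g_k=\sum_{|\alpha|=k}z_\alpha\otimes\chi_\alpha$. Write $\preceq$ for an inequality up to a polynomial in $k$ that does not depend on $n$ or $f$. It suffices to prove
\begin{equation}\label{eq-goal}
\norm{g_k}_{r,\rho}\preceq\sum_{j+j'=k}(\eta_j\eta_{j'})^{\frac12},
\end{equation}
because summing over $k$ then bounds $\norm{f}_{L^p}^2=\norm{g}_{r,\rho}$. Put $\varepsilon(\zeta)=\frac12(r'(1-\zeta)-1)$, so that $\varepsilon(1/r)=0$.

\smallskip
{\it The case $p>4$.} Here $0<\theta<1$. Let $v_\alpha=\tr(R_\alpha^{2\theta})/d_\alpha$ for $|\alpha|=k$. We use Rotfel'd's inequality $\tr((X+Y)^{2\theta})\leq\tr(X^{2\theta})+\tr(Y^{2\theta})$ for positive $X,Y$ if $2\theta\leq1$, and the triangle inequality in $S^{2\theta}$ otherwise. Together with \eqref{eq-dim}, this gives
\begin{equation}\label{eq-v}
v_\alpha\preceq\sum_{\alpha=\beta\omega}m_{-\theta}(\beta)m_\theta(\omega),\qquad\text{and so}\qquad\norm{v}_{\ell^{r'}}\preceq\sum_{j+j'=k}\eta_j\eta_{j'} .
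\end{equation}
Consider
\[G(\zeta)=\sum_{|\alpha|=k}v_\alpha^{\varepsilon(\zeta)}z_\alpha\otimes u^\alpha[R_\alpha^{2\zeta-2/r}],\qquad G(1/r)=g_k .\]
If $\re\zeta=0$, the exponent of $R_\alpha$ has real part $\theta-1$. Then Lemma \ref{lem-infty}, \eqref{eq-block} and $\norm{z_\alpha}\leq k+1$ give $\norm{G(\zeta)}_\infty\preceq(\sum v_\alpha^{r'})^{1/2}$. If $\re\zeta=\frac12$, the exponent has real part $\theta$. Then \eqref{eq-sym}, Lemma \ref{lem-main} and \eqref{eq-sphere} give
\[\norm{G(\zeta)}_{2,\rho}^2=\sum_{|\alpha|=k}v_\alpha^{r'/2}\Vert\rho^{\frac14}z_\alpha\rho^{\frac14}\Vert_2^2\preceq\Big(\sum_{|\alpha|=k}v_\alpha^{r'}\Big)^{\frac12}.\]
By (I2), $\norm{g_k}_{r,\rho}\preceq\norm{v}_{\ell^{r'}}^{1/2}$. Now \eqref{eq-goal} follows from \eqref{eq-v}.

\smallskip
{\it The case $2<p\leq4$.} Now let $v_\beta=m_{-\theta}(\beta)$, and define
\[x_\beta(\zeta)=v_\beta^{\varepsilon(\zeta)}u^\beta[Q_\beta^{1/r-\zeta}],\qquad y_\gamma(\zeta)=v_\gamma^{\varepsilon(\zeta)}u^{\overline\gamma}[Q_{\overline\gamma}^{\zeta-1/r}].\]
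For $j+j'=k$ put
\[G_j(\zeta)=\sum_{|\beta|=j,\ |\gamma|=j'}V^*L_\beta L_\gamma^*V\otimes\Pi_k\big(x_\beta(\zeta)y_\gamma(\zeta)\big).\]
Since $\Pi_k(\chi_\beta\chi_{\overline\gamma})=\chi_{\beta\overline\gamma}$, \eqref{eq-fock} gives $g_k=\sum_{j=0}^kG_j(1/r)$.

Let $\re\zeta=1$. By \eqref{eq-schur}, $\Vert D^{1/2}x_\beta(\zeta)\Vert_2=\Vert y_\gamma(\zeta)D^{1/2}\Vert_2=1$. Consider
\[x=\sum_{|\beta|=j}\rho^{\frac12}V^*L_\beta\otimes x_\beta(\zeta),\qquad y=\sum_{|\gamma|=j'}L_\gamma^*V\rho^{\frac12}\otimes y_\gamma(\zeta).\]
These matrices have finitely many non-zero entries. We have $\Vert D^{1/2}x\Vert_2^2=\sum_\beta\tr(\rho V^*L_\beta L_\beta^*V)\leq1$, and similarly $\Vert yD^{1/2}\Vert_2\leq1$. Lemma \ref{lem-one} gives $\norm{G_j(\zeta)}_{1,\rho}\leq C$.

Let $\re\zeta=\frac12$. We have $\Pi_k(u^\beta[A]u^{\overline\gamma}[B])=u^{\beta\overline\gamma}[P_{\beta\overline\gamma}(A\otimes B)P_{\beta\overline\gamma}]$. So the terms of $G_j(\zeta)$ are orthogonal, and \eqref{eq-sym} and \eqref{eq-dim} give
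\[\Vert D^{\frac14}\Pi_k(x_\beta(\zeta)y_\gamma(\zeta))D^{\frac14}\Vert_2^2\leq C(v_\beta v_\gamma)^{r'/2}.\]
Put $Y_\beta=L_\beta^*V\rho^{1/2}V^*L_\beta$. Then $\Vert\rho^{1/4}V^*L_\beta L_\gamma^*V\rho^{1/4}\Vert_2^2=\tr(Y_\beta Y_\gamma)$. For a fixed length, the $Y_\beta$ are diagonal corners of $V\rho^{1/2}V^*$, so $\sum_{|\beta|=j}\norm{Y_\beta}_2^2\leq1$. By the Cauchy-Schwarz inequality,
\[\norm{G_j(\zeta)}_{2,\rho}^2\leq C\sum_{\beta,\gamma}(v_\beta v_\gamma)^{r'/2}\norm{Y_\beta}_2\norm{Y_\gamma}_2\leq C(\eta_j\eta_{j'})^{r'/2}.\]
Since $\frac1r=(1-\frac2{r'})+\frac2{r'}\cdot\frac12$, (I2) yields $\norm{G_j(1/r)}_{r,\rho}\leq C(\eta_j\eta_{j'})^{1/2}$. This proves \eqref{eq-goal}.
\end{proof}

\begin{remark}
Both outcomes in Theorem \ref{thm-unitary} (2) occur for every $p>2$. Spectral bounds for $Q_\alpha$ and the log-convexity of $t\mapsto m_t(\alpha)$ give
\[\max\Big\{d_u^{-\frac{4|\alpha|}{p-2}},\ \norm{Q_\alpha^{-1}}^{-2}\Big\}\leq m_\theta(\alpha)^{r'}\leq\Big(\frac{n_u}{d_u}\Big)^{2s_p|\alpha|}.\]
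There are $2^k$ words of length $k$. So $C_p^{\op}<\infty$ if $(d_u/n_u)^{2s_p}>2$, while $C_p^{\op}=K_p=\infty$ if $p\geq2+4\log_2d_u$. If $\norm{Q_u}^{-2}+\norm{Q_u^{-1}}^{-2}\geq1$, then $C_p^{\op}=\infty$ for every $p>2$, although $C_p^{\sca}<\infty$ for every $p>2$.
\end{remark}

\end{document}
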